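\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\Pre}{\mathsf{Pre}}

\title{Almost-Sure Winning in Regular Games Is a B\"uchi Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of randomized strategies that win with probability~$1$ in regular games with imperfect information. Doyen and Soullard showed that, for reachability and B\"uchi objectives, this problem can be solved in time quadratic in the size of a rectangular morphism for the game.

We give a simpler proof, by a reduction to an ordinary B\"uchi game of linear size, without probabilities or hidden information. In that game the environment may replace the current state by an indistinguishable one, but loses if it does so infinitely often. Each direction of the reduction is a short argument about cycles, and the quadratic bound is that of the textbook algorithm for B\"uchi games.
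\end{abstract}

\section{Introduction}

We study games of infinite duration between a player, who has imperfect information about the past, and an environment, who sees everything. Such games model a controller that reads only part of the state of its plant. The synthesis problem is to decide whether the player can satisfy an objective almost-surely (with probability~$1$) against every behavior of the environment, and to construct a strategy if she can.

Repeated matching pennies shows the role of randomization. The environment hides a coin, the player guesses its face, and they start again until a guess is right. Every deterministic sequence of guesses can be defeated, whereas random guesses succeed almost-surely.

In the partial-observation games of Reif~\cite{Rei84}, the player receives one of finitely many observations in each round. For these games, almost-sure reachability and B\"uchi objectives were solved by Chatterjee, Doyen, Henzinger, and Raskin~\cite{CDHR07}, using a subset construction and a nested fixpoint. Berwanger and Doyen~\cite{BD20} introduced a more expressive model, where information is described by an indistinguishability relation on histories. There the role of the subset construction is played by a \emph{rectangular morphism}, a map from histories to a finite set $P$ of states~\cite{BDS23}. Games that have one are called \emph{regular}. They include Reif's games and full-information protocols.

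Doyen and Soullard~\cite{DS24} proved that almost-sure reachability and B\"uchi objectives can be solved in time $O(|P|^2)$ in regular games. For reachability, they define a nested fixpoint on states and state-action pairs, and compare it with two notions of winning state, one existential and one universal. For B\"uchi objectives, they appeal to two further reductions, which pass through stochastic games~\cite{BGB12,CDGH15} and must be lifted to indistinguishability relations.

In this paper, we derive their theorem from a single equivalence. Let the game be played on $P$ with perfect information, and give the environment one extra option. After seeing the action of the player, it may \emph{revise} the current state, that is, replace it by an indistinguishable one. We show that
\begin{quote}
\emph{the player wins almost-surely if and only if she wins against an environment that revises only finitely often.}
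\end{quote}
Intuitively, a revision stands for a lucky guess of the environment about the random choices of the player. The environment can be lucky finitely many times with positive probability, but it cannot count on being lucky forever. In matching pennies, the player now sees the coin and names its face. The environment escapes only by turning the coin over after every guess, so the player wins.

The condition ``infinitely many targets or infinitely many revisions'' is a B\"uchi condition. Hence the algorithm, its running time, and the memory bound all come from the theory of B\"uchi games on graphs. No fixpoint has to be designed or analyzed, the two notions of winning state coincide at once, and B\"uchi objectives are treated directly, with reachability as a special case.

The idea of replacing probability by a fairness condition is due to Jurdzi\'nski, Kupferman, and Henzinger~\cite{JKH02}, who reduced almost-sure concurrent B\"uchi games to turn-based B\"uchi games. It was applied to stochastic parity games in~\cite{CJH03}. In those games the current state is known to both sides. What we add is that the idea works under imperfect information, where a revision rewrites a whole history (Lemma~\ref{lem:lose}). Our winning strategy, which plays all safe actions uniformly, and the estimate of its success probability are standard~\cite{AHK07,CDHR07,DS24}.

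The proof uses one classical fact, Proposition~\ref{prop:buchi}. The appendix recalls its proof, and also recovers the fixpoint formula of~\cite{DS24}.

\section{Definitions}

We first recall B\"uchi games on graphs, and then the model of~\cite{BDS23,DS24}.

\subsection{Basic notions}

A \emph{B\"uchi game} is a finite directed graph in which every vertex has a successor and is owned by the player or by the environment. Some vertices are \emph{accepting}. The owner of the current vertex chooses the next one, and the player wins if accepting vertices are visited infinitely often. A strategy is \emph{memoryless} if it fixes one successor for each vertex of its owner. The following is classical, see e.g.~\cite{Tho95,CH14} or Appendix~\ref{app:buchi}.

\begin{proposition}\label{prop:buchi}
In a B\"uchi game with $n$ vertices and $m$ edges, one can compute in time $O(nm)$ a set $W$ of vertices and memoryless strategies $\sigma$ for the player and $\rho$ for the environment such that:
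\begin{itemize}
\item every play that starts in $W$ and follows $\sigma$ stays in $W$ and is won by the player;
\item every play that starts outside $W$ and follows $\rho$ stays outside $W$ and is won by the environment.
\end{itemize}
\end{proposition}

In particular, $W$ is the set of vertices from which the player can win.

\subsection{Games with imperfect information}

Fix finite nonempty sets $A$ of \emph{actions} and $\Gamma$ of \emph{moves}, and a surjection $\act\colon \Gamma \to A$. Write $\Gamma_a = \act^{-1}(a)$. In a round, the player picks an action $a$ and the environment answers with a move in $\Gamma_a$. \emph{Histories} are the words in $\Gamma^*$, and \emph{plays} are the words in $\Gamma^\omega$.

An \emph{indistinguishability relation} is an equivalence $\sim$ on histories that relates only histories of equal length, and such that $\tau c \sim \tau' c'$ implies $\tau \sim \tau'$ and $\act(c) = \act(c')$. The class $[\tau]_\sim$ is the \emph{information set} of $\tau$. A function on histories is \emph{information consistent} if it is constant on each information set.

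A \emph{game} is a tuple $\G = \langle A, \act, \sim, \lambda \rangle$, where $\lambda\colon \Gamma^* \to \{0,1\}$ is an information-consistent \emph{coloring}. A play satisfies the \emph{reachability} objective if one of its nonempty prefixes has color~$1$, and the \emph{B\"uchi} objective if infinitely many do.

\subsection{Strategies and outcome}

A strategy of the player is an information-consistent function $\alpha$ from histories to probability distributions on $A$. A strategy $\beta$ of the environment maps each history $\tau$ and action $a$ to a distribution on $\Gamma_a$. We write $\Pr_\tau^{\alpha,\beta}$ for the probability measure on the plays extending $\tau$ under which, after any history $\theta$ that extends $\tau$, the next move is $c \in \Gamma_a$ with probability $\alpha(\theta)(a) \cdot \beta(\theta,a)(c)$.

The strategy $\alpha$ is \emph{almost-sure winning from $[\tau]_\sim$} if the objective has probability~$1$ under $\Pr_{\tau'}^{\alpha,\beta}$ for all $\tau' \sim \tau$ and all $\beta$. The \emph{synthesis problem} asks for such a strategy from the empty history $\varepsilon$.

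\section{Almost-Sure B\"uchi and Reachability}

The objective is B\"uchi until Section~\ref{sec:algorithm}, where we also treat reachability.

\subsection{Regular games with imperfect information}

A \emph{rectangular morphism} for $\G$ is a surjection $h$ from $\Gamma^*$ onto a finite set $P$ of \emph{states} such that $h(\tau) = h(\tau')$ implies the following three properties:
\begin{description}
\item[Rectangularity] $h([\tau]_\sim) = h([\tau']_\sim)$;
\item[Morphism] $h(\tau c) = h(\tau' c)$ for every move $c$;
\item[Refinement] $\lambda(\tau) = \lambda(\tau')$.
\end{description}
The game is \emph{regular} if it has such a morphism, and we fix one. The last two properties give a transition function $\delta$ with $\delta(h(\tau),c) = h(\tau c)$, and a set $P_F$ of \emph{target} states such that $h(\tau) \in P_F$ if and only if $\lambda(\tau) = 1$. Let $p \approx q$ if $p = h(\tau)$ and $q = h(\tau')$ for some $\tau \sim \tau'$. The next observation is from~\cite{BDS23}, and we include its proof.

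\begin{lemma}\label{lem:classes}
For every history $\tau$, the states $q \approx h(\tau)$ are exactly those in $h([\tau]_\sim)$. The relation $\approx$ is an equivalence.
\end{lemma}

\begin{proof}
If $q \approx h(\tau)$, then $q \in h([\theta]_\sim)$ for some $\theta$ with $h(\theta) = h(\tau)$, so $q \in h([\tau]_\sim)$ by rectangularity. The converse, reflexivity, and symmetry are immediate. If $r \approx q \approx h(\tau)$, then $q = h(\tau')$ for some $\tau' \sim \tau$, so $r \in h([\tau']_\sim) = h([\tau]_\sim)$ and $r \approx h(\tau)$.
\end{proof}

We write $[p]$ for the $\approx$-class of $p$.

\subsection{The revision game}

The \emph{revision game} $\R$ is the following B\"uchi game, where $p$ ranges over states, $K$ over classes, and $a$ over actions.
\begin{center}
\begin{tabular}{llll}
vertex & owner & successors & accepting \\ \hline
$p$ & player & $(p,a)$ for $a \in A$ & if $p \in P_F$ \\
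$(p,a)$ & environment & $([p],a)$, and $\delta(p,c)$ for $c \in \Gamma_a$ & no \\
$(K,a)$ & environment & $\delta(q,c)$ for $q \in K$ and $c \in \Gamma_a$ & yes
\end{tabular}
\end{center}
A \emph{round} of $\R$ leads from one state to the next. It is a \emph{revision} if it passes through a vertex $(K,a)$. It is \emph{marked} if it is a revision or ends in a target state. Thus the player wins a play of $\R$ exactly when it has infinitely many marked rounds.

Let $W$, $\sigma$, and $\rho$ be given by Proposition~\ref{prop:buchi} for $\R$. We write $\sigma(p)$ for the action that $\sigma$ selects in state $p$.

\begin{theorem}\label{thm:reduction}
For every history $\tau$, the player has an almost-sure winning strategy for the B\"uchi objective from $[\tau]_\sim$ if and only if $h(\tau) \in W$.
\end{theorem}

Following~\cite{DS24}, let $P_\exists$ (resp., $P_\forall$) be the set of states $p$ such that the player wins almost-surely from $[\tau]_\sim$ for some (resp., every) $\tau \in h^{-1}(p)$. The criterion in Theorem~\ref{thm:reduction} depends only on $h(\tau)$, which gives the following.

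\begin{corollary}\label{cor:states}
$P_\exists = P_\forall = W \cap P$.
\end{corollary}

The two directions of Theorem~\ref{thm:reduction} are Lemmas~\ref{lem:win} and~\ref{lem:lose}. For the first, note that the player cannot run $\sigma$ in $\G$, since she knows only the class of the current state. She can, however, guess what $\sigma$ would do, and a wrong guess is no worse than a revision.

Call an action $a$ \emph{safe} for a class $K$ if $\delta(q,c) \in W$ for all $q \in K$ and $c \in \Gamma_a$. Let $\alpha_*(\tau)$ be the uniform distribution on the safe actions for $[h(\tau)]$, or on $A$ if there are none. Indistinguishable histories give the same class, so $\alpha_*$ is information consistent.

\begin{lemma}\label{lem:win}
If $h(\tau) \in W$, then $\alpha_*$ is almost-sure winning from $[\tau]_\sim$.
\end{lemma}

\begin{proof}
If $p \in W$, then $\sigma(p)$ is safe for $[p]$, because $\sigma$ stays in $W$ even after a revision. Conversely, if $[p]$ has a safe action, then $p \in W$, because the player wins $\R$ from $p$ by playing that action and then following $\sigma$. So $W \cap P$ is a union of classes, and the plays of $\alpha_*$ from $[\tau]_\sim$ meet only states in $W$ from then on.

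Fix a strategy of the environment and let $N = |P|$. After any history whose state is in $W$, with probability at least $\eta = |A|^{-N}$ the next $N$ actions all agree with $\sigma$. In that case these $N$ rounds trace a path of $\R$ that follows $\sigma$, has no revision, and repeats a state. The environment could go around the resulting cycle forever in $\R$. Since $\sigma$ is winning, the cycle contains a target state.

So, whatever the past, color~$1$ occurs in the next $N$ rounds with probability at least $\eta$. It is therefore absent from $kN$ given consecutive rounds with probability at most $(1-\eta)^k$. Letting $k \to \infty$ and taking a countable union over the first of these rounds, we find that color~$1$ almost-surely occurs infinitely often.
\end{proof}

In the other direction, the environment cannot run $\rho$ in $\G$, since it cannot revise. It moves instead to a history from which $\rho$ no longer needs to.

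\begin{lemma}\label{lem:lose}
If $h(\tau_0) \notin W$, then no strategy is almost-sure winning from $[\tau_0]_\sim$.
\end{lemma}

\begin{proof}
Fix a strategy $\alpha$. Call a history \emph{possible} if it extends a history of $[\tau_0]_\sim$ by zero or more rounds, in each of which the action has positive probability under $\alpha$. Indistinguishable histories have the same actions and indistinguishable prefixes, and $\alpha$ is information consistent. Hence a history indistinguishable from a possible one is possible.

For a state $p \notin W$, let $m(p)$ be the largest number of marked rounds in a play of $\R$ that starts in $p$ and follows $\rho$. This number is finite: no accepting vertex occurs twice in such a play, or else the player could repeat a cycle through it and defeat $\rho$. A round that follows $\rho$ stays outside $W$ and does not increase $m$, and it decreases $m$ if it is marked.

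Among the possible histories $\tau$ with $h(\tau) \notin W$, which include $\tau_0$, let $M$ be the set of those that minimize $m(h(\tau))$. Take $\tau \in M$ and an action $a$ with $\alpha(\tau)(a) > 0$. The reply of $\rho$ to $a$ in state $h(\tau)$ leads to $\delta(q,c)$ for some $q \approx h(\tau)$ and $c \in \Gamma_a$. By Lemma~\ref{lem:classes}, $q = h(\tau')$ for some $\tau' \sim \tau$. Then $\tau' c$ is possible and its state is $\delta(q,c)$. By minimality, the round is not marked. In particular it is not a revision, so we may take $\tau' = \tau$. We have shown:
\begin{center}
if $\tau \in M$ and $\alpha(\tau)(a) > 0$, then some $c \in \Gamma_a$ satisfies $\tau c \in M$ and $\lambda(\tau c) = 0$.
\end{center}

Now choose any $\tau \in M$, and start $\G$ from its prefix in $[\tau_0]_\sim$. Let the environment play the remaining moves of $\tau$ as long as the actions allow it. As $\tau$ is possible, it is reached with positive probability. From there, let the environment play the moves $c$ found above. The history then stays in $M$ and color~$1$ never occurs again, so $\alpha$ is not almost-sure winning.
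\end{proof}

\subsection{Algorithm}\label{sec:algorithm}

As in~\cite{DS24}, the algorithm takes the morphism in the form of $h(\varepsilon)$, $\delta$, $P_F$, and the classes of~$\approx$. We obtain the main theorem of that paper.

\begin{theorem}\label{thm:main}
In a regular game with a rectangular morphism $h\colon \Gamma^* \to P$, the synthesis problem for almost-sure reachability and B\"uchi objectives can be solved in time $O(|P|^2\,|A|\,|\Gamma|)$, which is $O(|P|^2)$ for fixed alphabets. If the player wins, the algorithm returns a winning strategy that depends only on $h(\tau)$, and thus uses memory of size $|P|$.
\end{theorem}

\begin{proof}
The game $\R$ has $O(|P|\,|A|)$ vertices and $O(|P|\,|\Gamma|)$ edges. For the B\"uchi objective, compute $W$ by Proposition~\ref{prop:buchi}, test whether $h(\varepsilon) \in W$, and if so return $\alpha_*$. This is correct by Lemmas~\ref{lem:win} and~\ref{lem:lose}.

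If color~$1$ is \emph{absorbing}, meaning that $\lambda(\tau) = 1$ implies $\lambda(\tau c) = 1$, then reachability and B\"uchi are the same objective. This is assumed without loss of generality in~\cite{DS24}, and can be arranged as follows. Recolor with~$1$ the histories that have a nonempty prefix of color~$1$, and map them to a new state $\top$. Give the other histories color~$0$ and keep their image under $h$. Every information set lies entirely on one side of this division, so the new map is a rectangular morphism with at most $|P|+1$ states. It is obtained by redirecting to a sink $\top$ all transitions that enter $P_F$, and keeping the reachable states. The strategy need not remember $\top$, since its choices no longer matter there.
\end{proof}

The B\"uchi algorithm of Chatterjee and Henzinger~\cite{CH14} is quadratic in the number of vertices. With it, the bound becomes $O(|P|^2|A|^2 + |P|\,|\Gamma|)$, so the number of moves affects only the time to read the input.

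Finally, $W$ agrees with the fixpoint of~\cite{DS24}, although we did not need this. Extend $\approx$ to $P \times A$ by letting $(p,a) \approx (q,a)$ when $p \approx q$. For $X \subseteq P \cup (P \times A)$, let $\mathrm{int}(X)$ be the union of the classes contained in $X$, and let
\begin{align*}
\Pre(X) &= \{p \mid \exists a\colon (p,a) \in X\} \cup \{(p,a) \mid \forall c \in \Gamma_a\colon \delta(p,c) \in X\},\\
Y_* &= \nu Y.\ \mu X.\ \mathrm{int}(Y) \cap (\Pre(X) \cup P_F),
\end{align*}
where $\nu$ and $\mu$ denote greatest and least fixpoints.

\begin{proposition}\label{prop:fixpoint}
If color~$1$ is absorbing, then $Y_* \cap P = W \cap P = P_\exists = P_\forall$.
\end{proposition}

\section{Reductions}

Doyen and Soullard also prove a separate, negative result, which we do not revisit: a regular game need not be equivalent to its finite abstraction, if the equivalence must preserve the probabilities of all objectives~\cite[Section~4]{DS24}. Theorem~\ref{thm:reduction} is consistent with it, because $\R$ has a different objective from $\G$ and preserves only the winner.

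They further observe that playing on information sets is unsound for randomized strategies, as the environment may then choose the history after seeing the action. This amounts to allowing revisions free of charge, and the player then loses matching pennies. Theorem~\ref{thm:reduction} shows that, for B\"uchi objectives, it is enough to forbid infinitely many of them.

\appendix

\section{Proof of Proposition~\ref{prop:buchi}}\label{app:buchi}

This is the textbook argument. The \emph{attractor} of a set, for one of the two sides, consists of the vertices from which that side can force a visit to the set. A backward search computes it in time $O(m)$, together with a memoryless strategy that forces the visit. From outside the attractor, the opponent has a memoryless strategy to stay outside.

\begin{proof}
We use induction on $n$. Let $U$ be the complement of the player's attractor of the accepting vertices. If $U$ is empty, the attractor strategy wins from every vertex. Otherwise, the environment wins from $U$ by staying in it. It thus has a memoryless strategy that wins from its attractor $D$ of $U$ and never leaves $D$.

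Every vertex outside $D$ has a successor outside $D$, and only the player can enter $D$. Delete $D$, and let $W,\sigma,\rho$ solve the remaining game. Then $\sigma$ still wins from $W$ in the whole game. Extend $\rho$ by the strategy on $D$. It wins from outside $W$, since a play either stays in the smaller game or enters $D$ for good. There are at most $n$ stages, each taking time $O(m)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:fixpoint}}

\begin{proof}
By Corollary~\ref{cor:states}, only the first equality needs a proof.

Let $Z$ consist of the states in $W$ and the pairs $(p,a)$ with $a$ safe for $[p]$. By the proof of Lemma~\ref{lem:win}, $Z = \mathrm{int}(Z)$. Let $X_* = \mu X.\ Z \cap (\Pre(X) \cup P_F)$. If a state $p \in W$ is not in $X_*$, then $p \notin P_F$ and $(p,\sigma(p)) \notin X_*$. As this pair is in $Z$, some $c \in \Gamma_{\sigma(p)}$ gives a state $\delta(p,c) \in W \setminus X_*$. Repeating this step yields a play that follows $\sigma$ and has no marked round, which is impossible. So $X_*$ contains $W \cap P$, and hence all the pairs in $Z$. Thus $X_* = Z$, and $W \cap P \subseteq Z \subseteq Y_*$ because $Y_*$ is the greatest fixpoint.

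Conversely, $Y_*$ is a union of classes. Rank its elements by the stage at which they enter $\mu X.\ Y_* \cap (\Pre(X) \cup P_F)$. In a state $p \in Y_* \setminus P_F$ of $\R$, let the player choose $a$ such that $(p,a) \in Y_*$ has smaller rank than $p$. For all $q \approx p$ we have $(q,a) \in Y_*$, and hence $(q,a) \in \Pre(Y_*)$. So the next state is in $Y_*$, and it has smaller rank unless the round is a revision. The play therefore has infinitely many revisions or reaches $P_F$. In the second case all later states are in $P_F$, which is a union of classes and is closed under $\delta$. The player wins in both cases, so $Y_* \cap P \subseteq W$.
\end{proof}

\end{document}
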